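\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\numberwithin{figure}{section}
\numberwithin{table}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\M}{\operatorname{M}}
\newcommand{\Hf}{\operatorname{H}}
\newcommand{\res}{\operatorname{res}}

\title{A short proof of Lai's $q$-enumeration of lozenge tilings\\ of a hexagon with three dents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lai found a product formula for the volume generating function of the lozenge tilings of a hexagon with bowtie-shaped dents on three alternate sides. We give a short proof from first principles. The generating function is a determinant of rational functions $t^j(t;q)_k$, and taking the $q$-derivative of these functions transfers one unit from the inner lobe of a bowtie to the outer lobe. This one step reduces the problem to a region with a single tiling. No earlier tiling formula is used, not even MacMahon's.
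\end{abstract}

\section{Introduction}

A \emph{lozenge} is a rhombus made of two adjacent unit triangles of the triangular lattice, and a \emph{tiling} of a region is a partition of it into lozenges. The tilings of a hexagon with sides $\alpha,\beta,\gamma,\alpha,\beta,\gamma$ are pictures of \emph{plane partitions}, that is, of piles of unit cubes pushed into a corner of an $\alpha\times\beta\times\gamma$ box. Put $[m]=(1-q^m)/(1-q)$ for every integer $m$. For $m\ge0$, put $[m]!=[1][2]\cdots[m]$ and $\Hf(m)=[0]!\,[1]!\cdots[m-1]!$. MacMahon \cite{Mac} showed that the number $|\pi|$ of cubes in such a pile $\pi$ has the generating function
\begin{equation}\label{macmahon}
\sum_\pi q^{|\pi|}=\frac{\Hf(\alpha)\Hf(\beta)\Hf(\gamma)\Hf(\alpha+\beta+\gamma)}{\Hf(\alpha+\beta)\Hf(\beta+\gamma)\Hf(\gamma+\alpha)}.
\end{equation}

Problem 3 of Propp's list \cite{Propp} concerns a hexagon with a unit triangle missing from each of three alternate sides. It was settled by Eisenk\"olbl \cite{Eisen}. Lai \cite{Lai} then found a common generalization of Propp's problem and \eqref{macmahon}, which we now describe.

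Given non-negative integers $a,b,c,d,e,f,x,y,z$, set
\begin{gather*}
n=x+y+z+d+e+f,\qquad s=n+a+b+c,\\
X=x+c+a,\qquad Y=y+a+b,\qquad Z=z+b+c.
\end{gather*}
Take the hexagon whose sides, clockwise from the northwest one, have lengths
\[
z+x+a+b+c,\quad n-z,\quad y+z+a+b+c,\quad n-y,\quad x+y+a+b+c,\quad n-x.
\]
Remove three \emph{bowties}, each made of an up-pointing \emph{outer lobe} and a down-pointing \emph{inner lobe} that meet tip to tip at its \emph{center}. The outer lobes are triangles of sides $a,b,c$ resting on the south, northeast and northwest sides of the hexagon. The corresponding inner lobes have sides $d,e,f$. The positions are fixed by requiring the centers to be the vertices of a down-pointing lattice triangle of side $n$. What remains is the region
\[
F=F\begin{pmatrix}x&y&z\\a&b&c\\d&e&f\end{pmatrix}
\]
shown in Figure \ref{fig}.

\begin{figure}[t]\centering
\begin{tikzpicture}[x={(0.21cm,0.3637cm)},y={(-0.21cm,0.3637cm)}]
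\fill[black!10] (-5,-5)--(0,-5)--(0,0)--(-5,0)--cycle;
\fill[black!10] (9,0)--(14,-5)--(19,-5)--(14,0)--cycle;
\fill[black!10] (0,9)--(-5,14)--(-5,19)--(0,14)--cycle;
\foreach \nn/\jj/\kk/\mm in {1/0/0/2,2/7/0/2,3/0/7/2,4/-5/0/3,5/0/-5/3,6/11/0/3,7/0/11/3,8/11/-5/3,9/-5/11/3}{
  \filldraw[fill=black!35] (\jj,\kk)--++(\mm,0)--++(-\mm,\mm)--cycle;
  \node at (\jj+\mm/3,\kk+\mm/3) {\scriptsize $T_{\nn}$};}
\draw (-5,-5)--(19,-5)--(-5,19)--cycle;
\draw[dotted] (0,0)--(9,0)--(0,9)--cycle;
\draw[dashed] (-2,0)--(0,-2) (11,-2)--(11,0) (-2,11)--(0,11);
\draw[very thick,line join=round] (-5,3)--(-2,0)--(0,0)--(0,2)--(2,0)--(0,0)--(0,-2)--(3,-5)
 --(11,-5)--(11,-2)--(9,0)--(7,0)--(7,2)--(9,0)--(11,0)--(11,3)--(3,11)
 --(0,11)--(0,9)--(2,7)--(0,7)--(0,9)--(-2,11)--(-5,11)--cycle;
\node at (-0.67,-0.67) {\small $a$};
\node at (10.33,-0.67) {\small $b$};
\node at (-0.67,10.33) {\small $c$};
\node at (3,3) {$F$};
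\end{tikzpicture}
\caption{The region $F$ (white) for $a=b=c=d=e=f=2$ and $x=y=z=1$. The outer lobes are marked $a,b,c$, and the inner lobes are $T_1,T_2,T_3$. The enclosing triangle $T_0$ consists of $F$, nine dark triangles and three light parallelograms.}
\label{fig}
\end{figure}

The tilings of $F$ are again pictures of piles of cubes, which Lai calls \emph{generalized plane partitions}. They lie in a container assembled from ten boxes. The top faces of the cubes appear as \emph{right lozenges}, those whose sides are parallel to the south and southeast sides of the hexagon. We need only the way in which a pile grows. A unit hexagon has two tilings, and adding a cube replaces the one with its right lozenge at the lower right by the one with its right lozenge at the upper left. We call this a \emph{flip}. Each pile $\pi$ is built from the empty pile by $|\pi|$ flips (compare \cite{Thurston}). Write $\M(F)=\sum_\pi q^{|\pi|}$.

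Below, $\prod_{\mathrm{cyc}}$ denotes the product of an expression and its two images under the substitution that cycles each of the triples $(a,b,c)$, $(d,e,f)$, $(x,y,z)$ and $(X,Y,Z)$.

\begin{thm}[Lai {\cite[Theorem 1.2]{Lai}}]\label{main}
For all non-negative integers $a,b,c,d,e,f,x,y,z$ we have $\M(F)=UW$, where
\begin{align}
U&=\Hf(n)^4\prod_{\mathrm{cyc}}\frac{\Hf(a)^2\Hf(d)\Hf(n+Z)}{\Hf(n+a)^2\Hf(n-d)\Hf(Z)},\label{U}\\
W&=\Hf(s)^2\Hf(s+x+y+z)\prod_{\mathrm{cyc}}\frac{\Hf(z)\Hf(a+d+x+y)\Hf(s-a-d)}{\Hf(a+d)\Hf(s+z)\Hf(s-a-d+z)}.\label{W}
\end{align}
\end{thm}

This is Lai's product with its factors regrouped. In terms of his $A=a+b+c+d+e+f$, we have $s=A+x+y+z$ and $n+Z=A-a+x+y+2z$. Setting $q=1$ gives the number of tilings \cite[Theorem 1.1]{Lai}.

The original proof applies Kuo condensation \cite{Kuo} to $F$ and to two auxiliary families of regions. Its base cases rest on \eqref{macmahon} and on the enumeration of column-strict plane partitions. For $q=1$, Ciucu, Lai and Rohatgi \cite{CLR} later deduced the formula from \eqref{macmahon} and their \emph{bowtie squeezing} theorem, which describes the effect of enlarging one lobe of a bowtie at the expense of the other. They also used condensation. Byun \cite{Byun} gave a direct proof of a more general ratio formula, still for $q=1$. He cuts the region into six pieces, sums over the positions of the lozenges crossing the cuts, and compares lattice path determinants term by term. Recently Lai \cite{Snow} derived a weighted version of Byun's theorem from shuffling identities for dented semihexagons. In \cite[Section 3.4]{Snow} he outlines how this leads to a $q$-analogue of bowtie squeezing, with the details left to a later paper.

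We take the plan of squeezing the bowties from \cite[Remark 1]{CLR}. Our contribution is the observation that squeezing is differentiation. We write $\M(F)$ as one determinant of rational functions, and the $q$-derivative turns it into the determinant for the squeezed region. There are no cuts to sum over and no auxiliary enumerations, and powers of $q$ can be ignored until the last line. The same step also disposes of the plain hexagon, so \eqref{macmahon} is a consequence of the proof.

The passage from tilings to a determinant is Kasteleyn's method, in the $q$-weighted form used by Kuperberg \cite{Kup94}. Working with the cokernel of the Kasteleyn matrix follows \cite{Kup02}. The model for our Section \ref{prelim} is the work of Cook and Nagel \cite{CN13,CN15}, who regard a region as a large triangle with triangular punctures, and its adjacency matrix as multiplication by a linear form.

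Section \ref{prelim} sets up the determinant, and Section \ref{squeeze} differentiates it. Theorem \ref{main} is deduced in Section \ref{proof}, and Section \ref{remarks} contains two remarks.

\section{Preliminaries}\label{prelim}

We work over $R=\mathbb Z[q,q^{-1}]$ and write $g\doteq h$ when $g=\pm q^rh$ for some integer $r$. For example, $[-m]\doteq[m]$.

Unit triangles will be called \emph{cells}. A lattice parallelogram has exactly one tiling, and it has equally many cells of each orientation. So if it lies in a larger region, and all of its cells that have neighbors in the rest of the region point the same way, then no lozenge of a tiling can cross its boundary. We then say that the parallelogram is \emph{forced}.

Use oblique lattice coordinates $(j,k)$ in which the south, northeast and northwest bowties have centers $(0,0)$, $(n,0)$ and $(0,n)$. The hexagon is
\[
-X\le j\le n+b,\qquad -Y\le k\le n+c,\qquad -a\le j+k\le n+Z.
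\]
Let $T(j,k;m)$ be the down-pointing triangle of side $m$ with bottom vertex $(j,k)$. The \emph{down cells} are the triangles $\nabla_{j,k}=T(j,k;1)$. The \emph{up cell} directly above $\nabla_{j,k}$ is denoted by $\Delta_{j,k}$. Its neighbors are $\nabla_{j,k}$, $\nabla_{j+1,k}$ and $\nabla_{j,k+1}$, and the right lozenges are the unions $\Delta_{j,k}\cup\nabla_{j+1,k}$.

Extending the north, southeast and southwest sides of the hexagon produces the triangle
\[
T_0=T(-X,-Y;\,n+X+Y+Z).
\]
Let $T_1,\dots,T_9$ be the triangles in Table \ref{tab}; the first three are the inner lobes. The part of $T_0$ below the hexagon, together with the outer lobe of side $a$, consists of $T_4$, $T_5$ and the parallelogram $j,k\le0$. The other two corners of $T_0$ split in the same way (Figure \ref{fig}). Hence
\[
G=T_0\setminus(T_1\cup\dots\cup T_9)
\]
is the union of $F$ and three corner parallelograms. Only up cells of these parallelograms have neighbors in $F$, so the parallelograms are forced. Thus the tilings of $G$ correspond to those of $F$. Note also that the sides of $T_1,\dots,T_9$ add up to $n+X+Y+Z$, the side of $T_0$.

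\begin{table}[t]\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|ll|l}
$i$&$T_i$&\multicolumn{2}{l|}{basis of $V(T_i)$}&$\lambda_i$\\ \hline
1&$T(0,0;d)$&$\phi_{j,0}$,&$0\le j<d$&$[d-1]!$\\
2&$T(n-e,0;e)$&$\phi_{j,0}$,&$n-e\le j<n$&$[n-1]!/[n-e-1]!$\\
3&$T(0,n-f;f)$&$\phi_{0,k}$,&$n-f\le k<n$&$[n-1]!/[n-f-1]!$\\
4&$T(-X,0;X-a)$&$\phi_{j,0}$,&$-X\le j<-a$&$[X]!/[a]!$\\
5&$T(0,-Y;Y-a)$&$\phi_{0,k}$,&$-Y\le k<-a$&$[Y]!/[a]!$\\
6&$T(n+b,0;Z-b)$&$\phi_{j,0}$,&$n+b\le j<n+Z$&$[n+Z-1]!/[n+b-1]!$\\
7&$T(0,n+c;Z-c)$&$\phi_{0,k}$,&$n+c\le k<n+Z$&$[n+Z-1]!/[n+c-1]!$\\
8&$T(n+b,-Y;Y-b)$&$\psi_r=\phi_{n-1+r,-r}$,&$b<r\le Y$&$[Y]!/[b]!$\\
9&$T(-X,n+c;X-c)$&$\chi_r=\phi_{-r,n-1+r}$,&$c<r\le X$&$[X]!/[c]!$
\end{tabular}
\caption{The nine triangles, and the functions along one side of each. The last column is used in Section \ref{squeeze}, where $d\ge1$.}
\label{tab}
\end{table}

Define $(t;q)_k$ for all integers $k$ by $(t;q)_0=1$ and $(t;q)_{k+1}=(1-q^kt)(t;q)_k$. To the cell $\nabla_{j,k}$ we attach the rational function
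\[
\phi_{j,k}=t^j\,(t;q)_k .
\]
By definition, the functions on the three neighbors of $\Delta_{j,k}$ satisfy
\begin{equation}\label{three}
\phi_{j,k}-q^k\phi_{j+1,k}-\phi_{j,k+1}=0 .
\end{equation}
For a down-pointing triangle $T$, let $N(T)$ be the free $R$-module on its down cells, and let $V(T)$ be the $R$-span of the functions attached to them. For an up cell of $T$, put
\[
\kappa(\Delta_{j,k})=\nabla_{j,k}-q^k\,\nabla_{j+1,k}-\nabla_{j,k+1}\in N(T).
\]

\begin{lem}\label{side}
The down cells along any one side of $T$, together with the vectors $\kappa(\Delta)$ for the up cells $\Delta$ of $T$, form a basis of $N(T)$. The map $\nabla_{j,k}\mapsto\phi_{j,k}$ identifies the quotient of $N(T)$ by the vectors $\kappa(\Delta)$ with $V(T)$. In particular, the functions along any one side form a basis of $V(T)$.
\end{lem}

\begin{proof}
Match each up cell with its neighbor farthest from the chosen side. This uses each down cell off that side exactly once. The coefficients in $\kappa(\Delta)$ are units, so the transition matrix, ordered by distance from the side, is triangular with units on the diagonal. This proves the first claim. By \eqref{three}, the quotient maps onto $V(T)$. The map is injective because it sends the basis of cells along the side with constant $k$ to the linearly independent functions $t^j(t;q)_k$.
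\end{proof}

Let $V=V(T_0)$, and let $B$ be the list of all the basis functions in Table \ref{tab}. Its length is the rank of $V$. We write $\det B$ for its determinant with respect to a basis of $V$, which is well defined up to $\doteq$.

\begin{prop}\label{det}
$\M(F)\doteq\det B$.
\end{prop}

\begin{proof}
Consider the following list in $N(T_0)$: the vectors $\kappa(\Delta)$ for all up cells of $T_0$, and the down cells that carry the functions of $B$. We compute its determinant in two ways, using Lemma \ref{side}.

The vectors $\kappa(\Delta)$ are part of a basis, and the quotient by them is $V$. So the determinant is $\det B$, up to a unit. On the other hand, for $1\le i\le9$ the members of the list that come from $T_i$ form a basis of $N(T_i)$. Passing to the quotient by these nine submodules leaves the matrix $K$ whose columns are the vectors $\kappa(\Delta)$ for the up cells of $G$, restricted to the down cells of $G$. Therefore $\det B\doteq\det K$.

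The nonzero terms in the expansion of $\det K$ correspond to the tilings of $G$, and hence to the piles $\pi$. A flip changes the permutation by a $3$-cycle, which is even. It also replaces three entries $1,-1,-q^k$ by $1,-1,-q^{k+1}$. So it multiplies the term by $q$. It follows that the term of $\pi$ is $q^{|\pi|}$ times the term of the empty pile, which is a unit.
\end{proof}

For example, if $d=e=f=1$ and the other parameters vanish, then $B$ consists of $1$, $t^2$ and $(1-t)(1-qt)$. Its determinant in the basis $1,t,t^2$ is $1+q$, in agreement with the two tilings of a unit hexagon.

In general, a convenient basis of $V$ comes from partial fractions.

\begin{lem}\label{partial}
The functions $\phi_{j,0}$ with $-X\le j<n+Z$ and $\phi_{0,k}$ with $-Y\le k<0$ form a basis $E$ of $V$.
\end{lem}

\begin{proof}
Their number is the rank of $V$, so it suffices to show that they span. Let $\nabla_{j,k}\subset T_0$. If $k\ge0$, then $\phi_{j,k}$ is a combination of $t^j,\dots,t^{j+k}$, which belong to $E$. If $k<0$ and $j=0$, then $\phi_{j,k}\in E$. If $k<0$ and $j\ne0$, then \eqref{three} expresses $\phi_{j,k}$ through $\phi_{j+1,k},\phi_{j,k+1}$ when $j<0$, and through $\phi_{j-1,k},\phi_{j-1,k+1}$ when $j>0$. These functions sit on cells of $T_0$ with a smaller value of $|j|+|k|$, so induction applies.
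\end{proof}

\section{Squeezing a bowtie by differentiation}\label{squeeze}

Throughout this section $d\ge1$, and a prime marks the objects obtained by replacing $(a,d)$ with $(a+1,d-1)$. Thus
\begin{equation}\label{shift}
n'=n-1,\qquad X'=X+1,\qquad Y'=Y+1,\qquad Z'=Z.
\end{equation}
For $q=1$, the next result is a case of \cite[Theorem 1]{CLR}.

\begin{thm}\label{step}
If $d\ge1$, then
\begin{equation}\label{stepeq}
\M(F)\doteq\frac{[n-1]!^4\,[d-1]!\,[n+Z-1]!\,[X]!\,[Y]!}{[a]!^2\,[n+b-1]!^2\,[n+c-1]!^2\,[n-e-1]!\,[n-f-1]!}\;\M(F').
\end{equation}
\end{thm}

\begin{proof}
Let $\partial$ be the $q$-derivative $\partial g(t)=\bigl(g(t)-g(t/q)\bigr)/(t-t/q)$. For all integers $j,k$ we have
\begin{equation}\label{leibniz}
q^j\,\partial\phi_{j,k}=q[j]\,\phi_{j-1,k}-[k]\,\phi_{j,k-1}.
\end{equation}
Indeed, since $(t/q;q)_k=(1-t/q)(t;q)_{k-1}$, both sides equal $\phi_{j-1,k-1}\,(q^{j+1}-q^{j+k}t-q+t)/(q-1)$. We use four special cases:
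\begin{gather}
\partial\phi_{j,0}\doteq[j]\,\phi_{j-1,0},\qquad\qquad \partial\phi_{0,k}\doteq[k]\,\phi_{0,k-1},\label{pure}\\
\partial\psi_r\doteq q[n-1+r]\,\psi'_r-[-r]\,\psi'_{r+1},\qquad
\partial\chi_r\doteq q[-r]\,\chi'_{r+1}-[n-1+r]\,\chi'_r.\label{mixed}
\end{gather}
Here $\psi_r$ and $\chi_r$ are defined for all $r\ge1$ by the formulas in Table \ref{tab}, so that $\psi'_r=\phi_{n-2+r,-r}$ and $\chi'_r=\phi_{-r,n-2+r}$.

Since $d\ge1$, the list $B$ contains the constant $1=\phi_{0,0}$. Let $C$ consist of the derivatives of all its other members, together with $\psi'_{b+1}$ and $\chi'_{c+1}$. We compare $C$ first with $B'$ and then with $B$.

\medskip\noindent\emph{Comparison with $B'$.}
By \eqref{pure} and \eqref{shift}, $\partial$ sends the nonconstant functions in each of rows $1$ to $7$ of Table \ref{tab} to multiples of the functions in the same row for $F'$, one for each. In row $i$ the product of the multipliers is $\lambda_i$, up to a unit.

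Row $8$ for $F'$ is $\psi'_{b+1},\dots,\psi'_{Y+1}$. By \eqref{mixed}, the functions $\psi'_{b+1},\partial\psi_{b+1},\dots,\partial\psi_Y$ are obtained from it by a triangular matrix whose diagonal is $1,[b+1],\dots,[Y]$, up to units. This contributes $\lambda_8$. In the same way, $\chi'_{c+1},\partial\chi_{c+1},\dots,\partial\chi_X$ contribute $\lambda_9$. So $C$ is a list in $V'$ of the same length as $B'$, and
\begin{equation}\label{first}
\det C\doteq\lambda_1\lambda_2\cdots\lambda_9\,\det B'.
\end{equation}

\medskip\noindent\emph{Comparison with $B$.}
Use the bases $E$ and $E'$ of Lemma \ref{partial}. By \eqref{pure}, $\partial$ kills $1\in E$ and sends the other members of $E$ to multiples of distinct members of $E'$. The product of the multipliers is $[X]!\,[Y]!\,[n+Z-1]!$, up to a unit. Exactly two members of $E'$ are missed, namely $\phi_{0,-1}$ and $\phi_{-1,0}$. For $g\in V'$, let $\res g$ be the pair of its coefficients at these two functions. Then $\res$ vanishes on $\partial V$, and so the matrix of $C$ is block triangular. Its large block is the matrix of $B$ with the row and column of $1$ deleted and the remaining rows rescaled by the multipliers. That deletion changes $\det B$ at most by a sign. Hence
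\[
\det C\doteq[X]!\,[Y]!\,[n+Z-1]!\;\det B\cdot\det\bigl(\res\psi'_{b+1},\,\res\chi'_{c+1}\bigr).
\]

To find the $2\times2$ determinant, note that
\[
\psi'_1=\frac{t^{n-1}}{1-t/q}=q^{n-1}\phi_{0,-1}+\text{a polynomial},\qquad
\chi'_1=\frac{(t;q)_{n-1}}{t}=\phi_{-1,0}+\text{a polynomial}.
\]
Thus $\res\psi'_1\doteq(1,0)$ and $\res\chi'_1=(0,1)$. For $1\le r\le b$ we have $\psi_r\in V$, so applying $\res$ to \eqref{mixed} gives $[r]\res\psi'_{r+1}\doteq[n-1+r]\res\psi'_r$. The same relation holds for $\chi'_r$ when $1\le r\le c$. Iterating these relations, we obtain
\begin{equation}\label{second}
\det C\doteq[X]!\,[Y]!\,[n+Z-1]!\;\frac{[n+b-1]!}{[b]!\,[n-1]!}\;\frac{[n+c-1]!}{[c]!\,[n-1]!}\;\det B.
\end{equation}

Now equate \eqref{first} and \eqref{second}, and insert the values of $\lambda_i$ from Table \ref{tab}. By Proposition \ref{det}, the result is \eqref{stepeq}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

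Let $Q=\M(F)/(UW)$, regarded as a function of the nine parameters. We show that $Q\doteq1$.

Replacing $(a,d)$ by $(a+1,d-1)$ leaves $s$ and $W$ unchanged. It also fixes $n+a$, $n-d$, $n+X$ and $n+Y$. Applying $\Hf(m+1)=[m]!\,\Hf(m)$ to the other factors of \eqref{U}, we see that $U/U'$ is exactly the fraction in \eqref{stepeq}. Hence $Q\doteq Q'$. A rotation by $120^\circ$ cycles the three triples of parameters. It preserves $U$ and $W$, and it preserves $\M(F)$ because it takes flips to flips. So the other two bowties can be treated in the same way, and
\begin{equation}\label{inv}
\text{up to a unit, $Q$ depends only on $x,\ y,\ z,\ a+d,\ b+e,\ c+f$.}
\end{equation}

Next, suppose that $a=b=c=0$. The lobe $T_1$ now touches the south side, and it divides the strip $0\le j+k\le d$ of $F$ into two parallelograms. Each meets the rest of $F$ only along its top side, so both are forced. The same happens along the northeast and northwest sides. Removing these six parallelograms leaves the hexagon
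\[
-x\le j\le n-e,\qquad -y\le k\le n-f,\qquad d\le j+k\le n+z,
\]
whose sides are $x+y+d$, $y+z+e$ and $z+x+f$, each taken twice. So $\M(F)$ depends only on these three numbers. The same is true of $UW$: in this case $s=n$ and $(X,Y,Z)=(x,y,z)$, and the product of \eqref{U} and \eqref{W} cancels down to
\[
\Hf(n+x+y+z)\prod_{\mathrm{cyc}}\frac{\Hf(x+y+d)}{\Hf(n-d+z)},
\]
which is the right-hand side of \eqref{macmahon} for these three sides.

Return to arbitrary parameters, and put $\alpha=x+y+a+d$, $\beta=y+z+b+e$ and $\gamma=z+x+c+f$. Using \eqref{inv}, then the previous paragraph, and then \eqref{inv} again, we get
\[
Q\begin{pmatrix}x&y&z\\a&b&c\\d&e&f\end{pmatrix}
\doteq Q\begin{pmatrix}x&y&z\\0&0&0\\a+d&b+e&c+f\end{pmatrix}
=Q\begin{pmatrix}0&0&0\\0&0&0\\\alpha&\beta&\gamma\end{pmatrix}
\doteq Q\begin{pmatrix}0&0&0\\\alpha&\beta&\gamma\\0&0&0\end{pmatrix}.
\]
The last region has $n=0$. It consists of three parallelograms that share only a vertex, so it has one tiling. When $n=0$, all factors in \eqref{U} and in \eqref{W} cancel, so $U=W=1$. Therefore $Q\doteq1$.

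We have shown that $\M(F)=\pm q^r\,UW$ for some integer $r$. Both $\M(F)$ and $UW$ take the value $1$ at $q=0$, so $\M(F)=UW$. \qed

\section{Concluding remarks}\label{remarks}

The case $a=b=c=x=y=z=0$ of the argument proves MacMahon's theorem. A plain hexagon is viewed as a triangle with three inner lobes removed, and differentiating these lobes away leaves a region with one tiling. This second use of squeezing is what turns a formula for ratios into an enumeration.

At $q=1$, the functions become $t^j(1-t)^k$, the operator $\partial$ becomes $d/dt$, and $\res$ records the residues at $t=1$ and $t=0$, up to sign. Comparing coefficients in the derivative of $(1-t)^k$ gives $j\binom{k}{j}=k\binom{k-1}{j-1}$. This is the identity behind the row and column scalings in \cite[Lemma 3.1]{Byun}, which are made there for each position of the crossing lozenges. The derivative acts on the whole region at once.

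\end{document}
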